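\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Holomorphic coverings and the forced pendulum]
{Holomorphic coverings and applications to chaotic dynamics for the forced pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pendulum equation $u''+a\sin u=e(t)$ is chaotic for
\emph{every} nonzero continuous $T$-periodic forcing of mean zero such that
either $\|e\|_\infty<\kappa a$, where $\kappa=0.7246\dots$, or
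$T^2\|e\|_\infty\le 16/3$. No genericity, smoothness or Melnikov condition is
required. We also treat almost periodic forcing terms, with arbitrary
frequencies, and the pendulum with a moving support. The proof extends the
invariant manifolds as holomorphic graphs over complex strips. By Liouville's
theorem, the two separatrices can both survive only when the equation is that
of the free pendulum in a moving frame.
\end{abstract}

\maketitle

\noindent{\small 2020 AMS subject classification: 34C28, 34C37, 37B10, 37J30, 70K44.}\\
{\small keywords and phrases: forced pendulum, splitting of separatrices,
covering relations, stretching along the paths, topological horseshoes,
periodic points, almost periodic forcing.}

\section{Introduction}\label{sec-1}

Topological versions of the Smale horseshoe reduce the search for chaos to the
verification of a crossing condition. Examples are the topological horseshoes
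of Kennedy and Yorke \cite{KY}, the covering relations of Zgliczy\'nski and
Gidea \cite{ZG}, and the method of stretching along the paths, introduced by
Papini and Zanolin \cite{PaZa} and developed in any dimension by Pireddu and
Zanolin \cite{PZ}. Once the crossing is known, these theories produce symbolic
dynamics and periodic points at little cost. For a given differential equation,
however, the crossing still has to be proved. This is usually done by means of
an asymptotic parameter, a forcing term of a special shape, or a computer, as
in \cite{BCGH}.

The standard test case is the forced pendulum
\begin{equation}\label{eq-pend}
u''+a\sin u=e(t),\qquad a>0,
\end{equation}
where $e$ is periodic with mean value zero (see the survey \cite{Ma}). It is
natural to expect that \eqref{eq-pend} is chaotic as soon as $e\not\equiv0$.
We are aware of three groups of results in this direction.

The method of Poincar\'e and Melnikov \cite{Me} applies to $e=\varepsilon e_0$
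with $e_0$ fixed and $\varepsilon$ small. The Melnikov function is the
convolution of $e_0$ with a hyperbolic secant, and it is exponentially small
with respect to the frequencies of $e_0$. The range of $\varepsilon$ obtained
in this way depends on $e_0$, and no neighborhood of the origin in the space of
forcing terms is covered.

Rapid forcing has been the subject of a large literature on exponentially small
splitting, starting from Holmes, Marsden and Scheurle \cite{HMS}; see
\cite{DS,Ge,Tr,GOS,BFGS} and, for quasi-periodic perturbations, \cite{DGJS}.
These works give sharp asymptotic formulas. To deduce chaos from them one needs
a nonzero leading coefficient (a Melnikov coefficient or a Stokes constant) and
a frequency above a threshold which depends on the perturbation. Certain
degenerate perturbations have been treated in \cite{BSM}.

Finally, Bosetto and Serra \cite{BS} obtained chaos by global variational
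methods under a nondegeneracy condition. Bosetto, Serra and Terracini
\cite{BST} proved that chaos occurs for an open and dense set of forcing terms.
Their theorem does not decide whether any given $e$ belongs to that set.

\medskip
Our aim is to show that, in a large and explicit region, there are no
exceptional forcing terms at all. We prove (Corollary \ref{cor-torque}) that
\eqref{eq-pend} has a horseshoe, periodic solutions for all periodic
itineraries and positive topological entropy for \emph{every} continuous
$T$-periodic $e\not\equiv0$ of mean zero such that
\begin{equation}\label{eq-range}
\|e\|_\infty<\kappa\,a
\qquad\mbox{or}\qquad
T^2\|e\|_\infty\le\frac{16}{3}\,.
\end{equation}
Here $\kappa=0.7246\dots$ is the only solution in $\,]0,1[\,$ of
\begin{equation}\label{eq-kappa}
1+\sqrt{1-\kappa^2}=\kappa\,(\pi-\arcsin\kappa).
\end{equation}
The first condition allows a torque up to $72\%$ of the maximal torque of
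gravity, with any period. The second one does not involve $a$. It allows
amplitudes of the order of the square of the frequency, which is the regime
where the Melnikov approximation is known to fail. We obtain symbolic dynamics
also for almost periodic forcing terms, with no arithmetic condition on the
frequencies. These facts follow from a dichotomy (Theorem \ref{th-main}) for
the equation
\begin{equation}\label{eq-G}
x''=G(t,x):=h(t)+\alpha(t)\sin x+\beta(t)\cos x,
\end{equation}
which includes the pendulum with a moving support. Within explicit bounds on
the coefficients, and for $h$ of mean zero, \eqref{eq-G} is either the free
pendulum seen from a moving frame, or it is chaotic.

The splitting in question can be arbitrarily small, even among forcing terms of
a fixed size, and we never estimate it. We keep the time real and let the angle
$x$ be complex. A covering relation of degree one shows that the unstable and
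stable manifolds are graphs $x'=U(t,x)$ and $x'=V(t,x)$, holomorphic on a whole
vertical strip of width greater than $2\pi$. If neither separatrix splits, the
translates of these graphs fit together into an entire periodic function of $x$.
Its growth forces it to be a trigonometric polynomial of degree one in $x/2$,
and this determines $G$. Since only $x$ is complex, the continuity of the
coefficients is enough.

Several ingredients are borrowed. The use of Liouville's theorem to exclude
saddle connections is due to Ushiki \cite{Us}, for entire diffeomorphisms. His
theorem does not apply here, because complex solutions of \eqref{eq-G} blow up
in real time and so the Poincar\'e map is not entire. The fact that a
holomorphic covering of degree one preserves graphs is the principle behind the
crossed mappings of Hubbard and Oberste-Vorth \cite{HO}. Describing the
invariant manifolds by a Hamilton--Jacobi equation goes back to Poincar\'e (see
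\cite{Sa}), and Bialy \cite{Bi} used the related Burgers equation in rigidity
problems. The last step, from a crossing to chaos, relies on
\cite[Theorem 5.2]{PZ}.

We do not settle the question for forcing terms which violate both conditions
in \eqref{eq-range}. Moreover, our argument shows that at least one of the two
separatrices splits, without telling which one or by how much.

\medskip
In Section \ref{sec-2} we construct a region around the complex separatrix
which solutions cannot leave in the direction of the velocity. In Section
\ref{sec-3} we obtain the invariant graphs. Section \ref{sec-4} contains the
rigidity theorem, and Section \ref{sec-5} its consequences for periodic points
and chaos.

\medskip
We close the introduction with some notation. The functions
$h,\alpha,\beta:\R\to\R$ are always continuous and bounded. Almost periodicity
is meant in the sense of Bohr. Solutions of \eqref{eq-G} are functions of a
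real variable with complex values, unless they are said to be real. For
$x=\xi+i\eta$ we write
$$
s=\sin\frac\xi2,\qquad c=\cos\frac\xi2,\qquad
S=\sinh\frac\eta2,\qquad C=\cosh\frac\eta2,
$$
so that
$$
\sin\frac x2=sC+i\,cS,\qquad \Re\cos\frac x2=cC,\qquad
\Bigl|\sin\frac x2\Bigr|\le C,\qquad \cosh\eta=C^2+S^2 .
$$
In \eqref{eq-G} the angle is measured from the upper position of the pendulum.

\section{Barrier lemmas}\label{sec-2}

Throughout the paper we assume one of the following conditions:
\begin{itemize}
\item[$(H_1)$] $\alpha\equiv1$, $\beta\equiv0$ and $\|h\|_\infty<\kappa$;
\item[$(H_2)$] $|h(t)|+|\alpha(t)-1+i\beta(t)|\le\frac16$ for every $t\in\R$.
\end{itemize}
The separatrix of $x''=\sin x$ is the curve $x'=2\sin(x/2)$. Given a solution
of \eqref{eq-G}, we set
$$
v:=x'-2\sin\frac x2,\qquad g(t,x):=G(t,x)-\sin x .
$$
Then $v'=-v\cos(x/2)+g$, and therefore
\begin{equation}\label{eq-sys}
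\xi'=2sC+\Re v,\qquad \eta'=2cS+\Im v,\qquad |v|'\le-cC\,|v|+|g|,
\end{equation}
the last relation being valid where $v\ne0$.

\begin{definition}\label{def-barrier}
Let $\pi<\ell\le7\pi/6$ and $\Sigma:=\{x\in\mathbb C:|\xi|<\ell\}$. A continuous
even function $\rho:\overline\Sigma\to\,]0,+\infty[\,$ is a \emph{barrier} for
\eqref{eq-G} if there are $\xi_0\in\,]0,\pi/2[\,$ and $\mu>0$ such that:
\begin{itemize}
\item[$(B_1)$] $\rho(x)\le\frac34\,C$ when $|\eta|$ is large enough;
\item[$(B_2)$] $\rho(x)<2|s|\,C$ when $\xi_0\le|\xi|\le\ell$;
\item[$(B_3)$] if a solution stays in $\overline\Sigma$ on $[t_0,t_1]$ and
$|v|<\rho(x)$ at $t_0$, then $|v|<\rho(x)$ on $[t_0,t_1]$;
\item[$(B_4)$] $G_x(t,x)\ge\mu^2$ for all $t\in\R$ and all real $x$ with
$|x|\le\xi_0$.
\end{itemize}
\end{definition}

In the next two proofs we check $(B_3)$ as follows. We put $f:=\rho(x)-|v|$
along the solution and show that, at a first zero of $f$, the left derivative
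$f'$ would be positive, which is absurd.

\begin{lemma}\label{lem-H1}
If $(H_1)$ holds, then \eqref{eq-G} has a barrier.
\end{lemma}

\begin{proof}
Fix $\varepsilon$ with $\|h\|_\infty<\varepsilon<\kappa$, and let
$$
\xi_1:=\arcsin\varepsilon,\qquad
\varphi(\xi):=2\int_{\xi_1}^{\xi}(\sin z-\varepsilon)\,dz .
$$
The number
$\varphi(\pi)/2=1+\sqrt{1-\varepsilon^2}-\varepsilon(\pi-\arcsin\varepsilon)$
is a strictly decreasing function of $\varepsilon$, so it is positive by
\eqref{eq-kappa}. The function $\varphi$ increases on $[\xi_1,\pi-\xi_1]$ and
decreases on $[\pi-\xi_1,7\pi/6]$. Hence $\varphi>0$ on $\,]\xi_1,\ell]$ for some
$\ell\in\,]\pi,7\pi/6]$. The function $r:=\sqrt\varphi$ is of class $C^1$ on
$[\xi_1,\ell]$, with $rr'=\sin\xi-\varepsilon$ and $r'(\xi_1)=\sqrt{\cos\xi_1}$.
Let $k$ be the even function defined by
$$
k(\xi):=2\sin\frac{\xi_1}{2}\quad\mbox{on }[0,\xi_1],\qquad
k(\xi):=2s-r(\xi)\quad\mbox{on }[\xi_1,\ell],
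$$
and set $\rho(x):=k(\xi)$. On $[\xi_1,\ell]$ we have
\begin{equation}\label{eq-id}
kc+k'r=(2s-r)c+(c-r')r=\varepsilon .
\end{equation}

We claim that $k'>0$ on $[\xi_1,\ell]$. At $\xi_1$ the right derivative is
$\cos(\xi_1/2)-\sqrt{\cos\xi_1}>0$. Suppose that $k'$ has a first zero $\xi^*$.
By \eqref{eq-id}, $kc<\varepsilon$ on $\,]\xi_1,\xi^*[\,$ and $kc=\varepsilon$ at
$\xi^*$. This is impossible, because $(kc)'=-ks/2<0$ at $\xi^*$. The claim is
proved, and in particular $\rho>0$.

Conditions $(B_1)$, $(B_2)$ and $(B_4)$ hold with any
$\xi_0\in\,]\xi_1,\pi/2[\,$ and $\mu^2=\cos\xi_0$. Consider now a first zero of
$f$. By symmetry we may assume $\xi\ge0$. By \eqref{eq-sys},
$$
f'\ge k'\xi'+cCk-\|h\|_\infty ,
$$
where $k'$ is one of the two one-sided derivatives if $\xi=\xi_1$. If $k'=0$,
then $\xi\le\xi_1$ and $cCk\ge\sin\xi_1=\varepsilon$, so $f'>0$. Otherwise we use
$\xi'\ge2sC-k$, together with the identity $kc+2sk'=\varepsilon+kk'$ which
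follows from \eqref{eq-id}. We obtain
$$
f'\ge C(\varepsilon+kk')-kk'-\|h\|_\infty\ge\varepsilon-\|h\|_\infty>0 .
$$
This proves $(B_3)$.
\end{proof}

\begin{lemma}\label{lem-H2}
If $(H_2)$ holds, then \eqref{eq-G} has a barrier, with $\xi_0=\pi/3$.
\end{lemma}

\begin{proof}
Put $y:=1/(1+c)$, $k(\xi):=\frac23\,y$ and $\rho(x):=k(\xi)\,C$. Observe that
$$
k'=\tfrac13\,y^2s,\qquad cy=1-y,\qquad y^2s^2=y(1-c)=2y-1 .
$$
For real $\phi$ we have $|\sin(x+\phi)|\le\cosh\eta$. Hence $(H_2)$ gives
$|g|\le\frac16(C^2+S^2)$. At a first zero of $f$ we have $|v|=kC$, and
\eqref{eq-sys} yields
$$
f'\ge 2k'sC^2+kc\,(C^2+S^2)
-kC\sqrt{k'^2C^2+\tfrac14k^2S^2}-\tfrac16(C^2+S^2).
$$
The first two terms add up to $\frac23\,yC^2+\frac23(1-y)S^2$. Moreover,
$$
k'^2C^2+\tfrac14k^2S^2=\tfrac19\,y^2\bigl((2y-1)C^2+S^2\bigr)
\le\tfrac29\,y^3C^2 .
$$
Setting $q:=2\sqrt2/9<1/3$ and using $C^2=1+S^2$, we find
$$
f'\ge\Bigl(\tfrac23\,y-q\,y^{5/2}-\tfrac16\Bigr)
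+\Bigl(\tfrac13-q\,y^{5/2}\Bigr)S^2 .
$$
For $|\xi|\le\pi$ we have $\frac12\le y\le1$, so both brackets are positive and
$k<\frac34$. These strict inequalities persist for $|\xi|\le\ell$ if $\ell>\pi$
is close to $\pi$. This proves $(B_3)$ and $(B_1)$. Condition $(B_2)$ holds
since $2|s|\ge1$ for $\pi/3\le|\xi|\le\ell$. Finally,
$G_x\ge\frac12-\frac16$ for real $x$ with $|x|\le\pi/3$, which gives $(B_4)$.
\end{proof}

From now on $\rho,\ell,\xi_0,\mu$ are those provided by Lemma \ref{lem-H1} or
Lemma \ref{lem-H2}. The two proofs use only the bounds on the coefficients.
Therefore $\rho$ is also a barrier for the equations obtained from \eqref{eq-G}
by changing $t$ into $-t$ or $x$ into $-x$.

\begin{lemma}\label{lem-back}
Let $\Phi(x):=|\xi|+|\eta|$. There is $R>0$ with the following property. If a
solution satisfies $x\in\overline\Sigma$ and $|v|\le\rho(x)$ on $[t_0,t_1]$, then
$$
\Phi(x(t))\le\max\{R,\Phi(x(t_1))\},\qquad\forall\,t\in[t_0,t_1].
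$$
\end{lemma}

\begin{proof}
For $|\xi|\le7\pi/6$ we have $|s|+c\ge1/\sqrt2$. Also $0<C-|S|\le1$. By
\eqref{eq-sys} and $(B_1)$, at almost every time at which $|\eta|$ is large,
$$
\frac{d}{dt}\Phi(x)\ge2|s|C+2c|S|-\sqrt2\,\rho
\ge\sqrt2\,C-2-\tfrac34\sqrt2\,C>0 .
$$
Thus, for $R$ large, $\Phi(x(t))$ increases whenever it exceeds $R$.
\end{proof}

\section{Invariant graphs over a complex strip}\label{sec-3}

The region $\{x\in\overline\Sigma,\ |v|\le\rho(x)\}$ is contracted in the
direction of $v$, by $(B_3)$, and is stretched across itself in the direction
of $x$, by $(B_2)$. In the real setting, information of this kind yields
continua which cross the region. In the holomorphic setting it yields graphs.

\begin{theorem}\label{th-graph}
There are $C^1$ functions $U,V:\R\times\Sigma\to\mathbb C$, holomorphic in $x$
and real for real $x$, such that
\begin{equation}\label{eq-burgers}
U_t+UU_x=G,\qquad V_t+VV_x=G,
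\end{equation}
\begin{equation}\label{eq-close}
\Bigl|U(t,x)-2\sin\frac x2\Bigr|\le\rho(x),\qquad
\Bigl|V(t,x)+2\sin\frac x2\Bigr|\le\rho(x).
\end{equation}
\end{theorem}

\begin{proof}
Fix $t_0\in\R$. For $z\in\overline\Sigma$, let $x(\cdot\,;z)$ be the solution
with $x(t_0)=z$ and $v(t_0)=0$. Let $\Omega$ be the set of the pairs
$(t,z)\in[t_0,+\infty[\,\times\Sigma$ such that $x(\cdot\,;z)$ is defined on
$[t_0,t]$ and takes its values in $\Sigma$ there. The set $\Omega$ is relatively
open, and on it $x(t;z)$ is of class $C^1$ and holomorphic in $z$.

We first show that the map
$$
\Omega\to[t_0,+\infty[\,\times\Sigma,\qquad (t,z)\mapsto(t,x(t;z)),
$$
is proper. Suppose that $(t_n,z_n)\in\Omega$, $t_n\to t$ and
$x(t_n;z_n)\to w\in\Sigma$. By $(B_3)$ and Lemma \ref{lem-back}, the solutions
$x(\cdot\,;z_n)$ and their derivatives are bounded on $[t_0,t_n]$, uniformly
in $n$. Along a subsequence, $z_n\to z\in\overline\Sigma$. The solution
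$x(\cdot\,;z)$ is defined on $[t_0,t]$, stays in $\overline\Sigma$, ends at $w$
and satisfies $|v|<\rho(x)$. If it were on $\partial\Sigma$ at some time before
$t$, then by $(B_2)$ and \eqref{eq-sys} the derivative $\xi'$ would have the sign
of $\xi$, and the solution would leave $\overline\Sigma$. Hence
$(t,z)\in\Omega$, as required.

Now fix $w\in\Sigma$. For each $t\ge t_0$, the solutions $z$ of
$$
x(t;z)=w,\qquad (t,z)\in\Omega,
$$
form a compact set. Being the zeros of a holomorphic function on an open subset
of $\mathbb C$, they are finite in number. By properness and Rouch\'e's
theorem, their number, counted with multiplicity, is locally constant in $t$.
At $t=t_0$ it equals one. So there is always exactly one solution $z=z(t,w)$,
and it is simple. By the implicit function theorem, $z(t,w)$ is of class $C^1$
and holomorphic in $w$. By uniqueness it is real when $w$ is real. Define
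$$
U^{t_0}(t,w):=x'(t;z(t,w)),\qquad t\ge t_0,\quad w\in\Sigma .
$$
This function satisfies the first inequality in \eqref{eq-close}.
Differentiating the identity $x'(t;z)=U^{t_0}(t,x(t;z))$ with respect to $t$, we
see that it satisfies the first equation in \eqref{eq-burgers}.

By the Cauchy estimates and that equation, the functions $U^{t_0}$ and their
first derivatives are locally bounded, uniformly in $t_0$. Along a sequence
$t_0\to-\infty$ they converge locally uniformly on $\R\times\Sigma$ to a
function $U$. The derivatives with respect to $x$ converge as well, by the
Cauchy formula, and so do those with respect to $t$, by the equation. Thus $U$
has all the required properties.

Finally, let $\widetilde U$ be the function obtained in the same way for
$G(-t,x)$, and set $V(t,x):=-\widetilde U(-t,x)$.
\end{proof}

In the rest of this section all the quantities are real. We put
$$
I:=[-\pi,\pi],\qquad J:=[-\xi_0,\xi_0].
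$$
By \eqref{eq-close} and the Cauchy estimates, $|U|$, $|V|$, $|U_x|$ and $|V_x|$
are bounded on $\R\times I$ by a constant $M$. By \eqref{eq-close} and $(B_2)$,
there is $c_0>0$ such that, for every $t$,
\begin{equation}\label{eq-signs}
U\ge c_0,\ V\le-c_0\ \mbox{ on }[\xi_0,\pi],\qquad
U\le-c_0,\ V\ge c_0\ \mbox{ on }[-\pi,-\xi_0].
\end{equation}

\begin{lemma}\label{lem-hyp}
On $\R\times J$ we have $U_x\ge\mu$ and $V_x\le-\mu$.
\end{lemma}

\begin{proof}
Take $t_1\in\R$ and two solutions $x_1<x_2$ of $x'=U(t,x)$ which are in $J$ at
time $t_1$. By \eqref{eq-signs} they stay in $J$ for $t\le t_1$, and by
\eqref{eq-burgers} they solve \eqref{eq-G}. Their difference $z=x_2-x_1$ is
bounded on $\,]-\infty,t_1]$, together with $z'$, and $z''\ge\mu^2z$ by $(B_4)$.
Hence $e^{\mu t}(z'-\mu z)$ is nondecreasing and tends to zero as
$t\to-\infty$. It follows that $z'(t_1)\ge\mu z(t_1)$, that is,
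$U(t_1,x_2)-U(t_1,x_1)\ge\mu(x_2-x_1)$. The proof for $V$ is obtained by
reversing the time.
\end{proof}

Set $\tau_0:=\pi/c_0$ and $\Gamma:=\exp\bigl(2(M+\mu)\tau_0\bigr)$. If a
continuous function $x:[t_0,t_1]\to I$ spends a time at most $2\tau_0$ outside
$J$, then Lemma \ref{lem-hyp} gives
\begin{equation}\label{eq-exp}
\max\Bigl\{e^{-\int_{t_0}^{t_1}U_x(t,x(t))\,dt},\
e^{\int_{t_0}^{t_1}V_x(t,x(t))\,dt}\Bigr\}\le\Gamma e^{-\mu(t_1-t_0)} .
\end{equation}

\begin{lemma}\label{lem-ap}
For every $\vartheta\in\R$,
$$
\sup_{\R\times I}|U(t+\vartheta,x)-U(t,x)|
\le\frac\Gamma\mu\,\sup_{\R\times I}|G(t+\vartheta,x)-G(t,x)|,
$$
and the same holds for $V$. In particular, if $h,\alpha,\beta$ are almost
periodic (respectively, $T$-periodic), then so are $U(\cdot,x)$ and
$V(\cdot,x)$ for each $x\in I$.
\end{lemma}

\begin{proof}
Follow backwards the solution of $x'=U(t+\vartheta,x)$ through a point
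$(t_1,x_1)\in\R\times I$. By \eqref{eq-signs} it stays in $I$ and spends a time
at most $\tau_0$ outside $J$. Along it, the function
$D:=U(t+\vartheta,x)-U(t,x)$ is bounded and, by \eqref{eq-burgers}, satisfies
$$
D'=-U_x(t,x)\,D+G(t+\vartheta,x)-G(t,x).
$$
We integrate this equation on $\,]-\infty,t_1]$ and use \eqref{eq-exp}. The
argument for $V$ is symmetric.
\end{proof}

\begin{remark}\label{rem-kappa}
The real graphs of $U$ and $V$ are pieces of the unstable and stable manifolds
of the solution near the upper position. The constant $\kappa$ is optimal for
Theorem \ref{th-graph}. Indeed, for the constant torque $h\equiv-\varepsilon$ the
right branch of the unstable manifold satisfies $x'^2=\varphi(x)$, with
$\varphi$ as in the proof of Lemma \ref{lem-H1}. When $\kappa<\varepsilon<1$, it
turns back before reaching $x=\pi$. \hfill$\lhd$
\end{remark}

\section{Splitting of the separatrices}\label{sec-4}

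The distances between the unstable and the stable manifolds, measured at the
lower position along the two separatrices, are
$$
d_+(t):=U(t,\pi)-V(t,-\pi),\qquad d_-(t):=U(t,-\pi)-V(t,\pi).
$$

\begin{definition}\label{def-trivial}
We say that \eqref{eq-G} is \emph{trivial} if there are a constant $a_0>0$ and
a real function $\theta\in C^2(\R)$ such that
$$
G(t,x)=\theta''(t)+a_0\sin(x-\theta(t)).
$$
In this case $x-\theta$ solves the equation of the free pendulum.
\end{definition}

The next theorem is the core of the paper. It requires no recurrence of the
coefficients.

\begin{theorem}\label{th-rigid}
Assume $(H_1)$ or $(H_2)$. If $d_+\equiv0$ and $d_-\equiv0$, then \eqref{eq-G}
is trivial.
\end{theorem}

\begin{proof}
The function $D(t,x):=U(t,x)-V(t,x-2\pi)$ is holomorphic in $x$ on the strip
$|\xi-\pi|<\ell-\pi$, and it vanishes at $x=\pi$. Since $G$ is $2\pi$-periodic in
$x$, \eqref{eq-burgers} gives
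$$
D_t+UD_x=-V_x(t,x-2\pi)\,D .
$$
Fix $t_0$. As $U(t_0,\pi)>0$, the solution of $x'=U(t,x)$ through $(t_0,x_0)$
meets $x=\pi$ at a time close to $t_0$, provided that $x_0$ is real and close to
$\pi$. Along this solution $D$ satisfies a linear homogeneous equation, so
$D(t_0,x_0)=0$. By the identity theorem, $D(t_0,\cdot)$ vanishes on the whole
strip. In the same way, $d_-\equiv0$ implies that $U(t,x)=V(t,x+2\pi)$ for
$|\xi+\pi|<\ell-\pi$.

The strips $\Sigma+2\pi n$, $n\in\Z$, cover $\mathbb C$, and each of them meets
only its two neighbors. By what we have just seen, the formula
$$
W(t,x):=
\begin{cases}
U(t,x-2\pi n), & x\in\Sigma+2\pi n,\ n\mbox{ even},\\
V(t,x-2\pi n), & x\in\Sigma+2\pi n,\ n\mbox{ odd},
\end{cases}
$$
defines a $C^1$ function on $\R\times\mathbb C$. It is entire and
$4\pi$-periodic in $x$, it is real for real $x$, and it solves $W_t+WW_x=G$. By
\eqref{eq-close} and $(B_1)$, we have $|W|\le K\cosh(\eta/2)$ for some constant
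$K$.

The Fourier coefficient
$$
\frac1{4\pi}\int_0^{4\pi}W(t,\xi+i\eta)\,e^{-in(\xi+i\eta)/2}\,d\xi
$$
does not depend on $\eta$, and its modulus is at most
$K\cosh(\eta/2)\,e^{n\eta/2}$. Letting $\eta\to\pm\infty$, we see that it vanishes
for $|n|\ge2$. Therefore
$$
W(t,x)=p_0(t)+p(t)\,e^{ix/2}+\overline{p(t)}\,e^{-ix/2},
$$
with $p_0,p$ of class $C^1$ and $p_0$ real. Comparing the coefficients of $1$,
$e^{ix/2}$ and $e^{ix}$ in $W_t+WW_x=G$, we get
$$
p_0'=h,\qquad p'=-\tfrac i2\,p_0\,p,\qquad p^2=-(\alpha+i\beta).
$$
Thus $A:=\alpha+i\beta$, which never vanishes, satisfies $A'=-ip_0A$. It follows
that $A=a_0e^{-i\theta}$, with $a_0>0$ constant and $\theta'=p_0$. Hence
$h=\theta''$ and
$$
\alpha\sin x+\beta\cos x=a_0\sin(x-\theta).
$$
The proof is complete.
\end{proof}

When the torque has mean zero, a separatrix which splits must do so with a
crossing.

\begin{lemma}\label{lem-sign}
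Let $h,\alpha,\beta$ be almost periodic, with $h$ of mean value zero. If
$d_+\not\equiv0$, then there are $\delta\in\,]0,1[\,$ and $L_0>0$ such that every
interval of length $L_0$ contains a point where $d_+>2\delta$ and a point where
$d_+<-2\delta$.
\end{lemma}

\begin{proof}
The function $Y:=\max\{U,V\}$ is Lipschitz continuous on $\R\times I$, and it
satisfies $Y_t+(Y^2/2)_x=G$ almost everywhere. By \eqref{eq-signs},
$Y(t,\pi)=U(t,\pi)$ and $Y(t,-\pi)=V(t,-\pi)$. Integrating over $[0,t_1]\times I$,
we obtain
$$
\frac12\int_0^{t_1}d_+(t)\bigl(U(t,\pi)+V(t,-\pi)\bigr)\,dt
=2\pi\int_0^{t_1}h(t)\,dt+O(1).
$$
The integrand on the left is almost periodic by Lemma \ref{lem-ap}, and its
mean value is zero. It is not identically zero, so it takes both signs. Since
$U(t,\pi)+V(t,-\pi)\ge2c_0$, the same is true for $d_+$. Choose
$\delta\in\,]0,1[\,$ such that $d_+$ takes a value above $3\delta$ and a value
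below $-3\delta$. The conclusion follows because the $\delta$-almost periods of
$d_+$ are relatively dense.
\end{proof}

\section{Periodic points and chaotic dynamics}\label{sec-5}

In this section all solutions are real. We begin by recalling the planar case
of a definition and a theorem from \cite{PZ}.

\begin{definition}[{\cite[Definition 5.2]{PZ}}]\label{def-stretch}
Let $X,X'$ be compact rectangles in $\R^2$ with sides parallel to the axes. A
map $\psi$, defined on a subset of $\R^2$, \emph{stretches $X$ to $X'$ along the
paths} if it is continuous on a compact set $\mathcal K\subseteq X$ with the
following property. Each path in $X$ which meets both vertical sides of $X$ has
a sub-path in $\mathcal K$ whose image under $\psi$ lies in $X'$ and meets both
vertical sides of $X'$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.2, $(a_1)$ and $(a_3)$]{PZ}}]\label{th-PZ}
Suppose that $\psi_j$ stretches $X_j$ to $X_{j+1}$ along the paths, for every
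$j\in\Z$. Then there are points $P_j\in X_j$ such that $\psi_j(P_j)=P_{j+1}$ for
all $j\in\Z$. If $X_r=X_0$ for some $r\ge1$, then there are also points
$P_j\in X_j$, $0\le j\le r$, with $\psi_j(P_j)=P_{j+1}$ for $0\le j<r$ and
$P_r=P_0$.
\end{theorem}

We shall apply this theorem to the return map of the lower position. Given
$(t_0,w)$ with $|w|\le1$, consider the solution of \eqref{eq-G} with
\begin{equation}\label{eq-init}
x(t_0)=-\pi,\qquad x'(t_0)=U(t_0,\pi)+w ,
\end{equation}
and define
$$
\mathcal D:=\{(t_0,w):|w|\le1,\ w+d_+(t_0)>0\}.
$$

\begin{lemma}\label{lem-pass}
There are constants $B,K_0>0$ with the following property. For each
$(t_0,w)\in\mathcal D$, the solution given by \eqref{eq-init} reaches $\pi$ at a
first time $t_1=t_0+\tau>t_0$. On $[t_0,t_1]$ it stays in $I$ and satisfies
$|x'|\le B$. It belongs to $J$ whenever $t_0+\tau_0\le t\le t_1-\tau_0$.
Moreover, setting $w_1:=x'(t_1)-U(t_1,\pi)$, we have
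\begin{equation}\label{eq-pass}
0<w_1\le K_0e^{-\mu\tau},\qquad
2c_0e^{-M\tau}\le w+d_+(t_0)\le K_0e^{-\mu\tau}.
\end{equation}
The map $\psi(t_0,w):=(t_1,w_1)$ is continuous on $\mathcal D$.
\end{lemma}

\begin{proof}
Put $D_U:=x'-U(t,x)$ and $D_V:=x'-V(t,x)$. As long as $x\in I$,
\eqref{eq-burgers} gives
$$
D_U'=-U_xD_U,\qquad D_V'=-V_xD_V .
$$
Initially $D_V=w+d_+(t_0)>0$, and $D_V<D_U\le2M+1$ by \eqref{eq-signs}. Hence
$x'>\max\{U,V\}$ as long as $x\in I$. In particular $x'>c_0$ when
$\xi_0\le|x|\le\pi$. So the solution enters $J$ within a time $\tau_0$, it can
leave $J$ only to the right, and after leaving it reaches $\pi$ within a time
$\tau_0$.

We can therefore use \eqref{eq-exp}. As long as $x\in I$, it gives
$$
0<D_U(t)\le\Gamma(2M+1)e^{-\mu(t-t_0)},\qquad
|x'(t)|\le B:=M+\Gamma(2M+1),
$$
and also
$$
D_V(t_0)\le\Gamma e^{-\mu(t-t_0)}D_V(t)\le\Gamma(B+M)e^{-\mu(t-t_0)} .
$$
The last inequality shows that $t_1$ is finite. We obtain the two upper bounds
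in \eqref{eq-pass} with $K_0:=\Gamma(B+M)$. The remaining bound follows from
$D_V(t_0)\ge e^{-M\tau}D_V(t_1)$ and
$D_V(t_1)>U(t_1,\pi)-V(t_1,\pi)\ge2c_0$. Finally, $\psi$ is continuous because
$x'(t_1)>0$.
\end{proof}

With $\delta$ as in Lemma \ref{lem-sign}, we call $X=[t_-,t_+]\times[-\delta,\delta]$
a \emph{crossing rectangle} if $d_+>2\delta$ at one endpoint of $[t_-,t_+]$ and
$d_+<-2\delta$ at the other. Fix $L_1>0$ such that $K_0e^{-\mu L_1}<\delta$.

\begin{lemma}\label{lem-stretch}
Let $X$ and $X'$ be crossing rectangles with bases $[t_-,t_+]$ and
$[t'_-,t'_+]$. If $t'_--t_+\ge L_1$, then $\psi$ stretches $X$ to $X'$ along the
paths.
\end{lemma}

\begin{proof}
Let $\mathcal K:=\{P\in X\cap\mathcal D:\psi(P)\in X'\}$. On this set
$\tau\le t'_+-t_-$. By \eqref{eq-pass}, $w+d_+(t_0)$ is bounded away from zero on
$\mathcal K$, and so $\mathcal K$ is compact.

Consider a path in $X$ which meets both vertical sides. After restricting it,
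and reversing it if necessary, we may assume that it goes from the side where
$d_+>2\delta$ to the other one. The function $w+d_+(t_0)$ is greater than
$\delta$ at the beginning of the path and negative at the end. Before its first
zero the path lies in $\mathcal D$, and the arrival time $t_1$ varies
continuously along it. By \eqref{eq-pass}, at the beginning we have $\tau<L_1$,
hence $t_1<t'_-$, while $t_1\to+\infty$ as the first zero is approached. So there
is a sub-path along which $t_1$ goes from $t'_-$ to $t'_+$ and stays in
$[t'_-,t'_+]$. On it $\tau\ge L_1$, and \eqref{eq-pass} gives $0<w_1<\delta$. This
sub-path has the required properties.
\end{proof}

We can now prove our main result. Given $\omega=(\omega_k)\in\{0,1\}^{\Z}$, we
define the integers $m_k$ by $m_0=0$ and $m_{k+1}-m_k=\omega_k$.

\begin{theorem}\label{th-main}
Assume $(H_1)$ or $(H_2)$. Let $h,\alpha,\beta$ be almost periodic, with $h$ of
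mean value zero, and suppose that \eqref{eq-G} is not trivial. Then there are
$\sigma\in\{-1,1\}$ and $L,B>0$ such that the following conclusions hold.
\begin{itemize}
\item[$(a_1)$] For every $\omega\in\{0,1\}^{\Z}$ there is a solution of
\eqref{eq-G} with $|x'|\le B$ on $\R$ and
$$
x(kL)\in J+2\pi\sigma m_k,\qquad\forall\,k\in\Z .
$$
\item[$(a_2)$] If the coefficients are $T$-periodic, then $L$ can be taken to be
a multiple of $T$. If in addition $\omega$ is $n$-periodic, the solution in
$(a_1)$ can be chosen so that $x(t+nL)=x(t)+2\pi\sigma m_n$ for all $t$.
\end{itemize}
\end{theorem}

Thus the pendulum is above the horizontal at all the times $kL$. Between two
consecutive such times it makes one net revolution or none, according to any
prescribed sequence.

\begin{proof}
By Theorem \ref{th-rigid}, one of the functions $d_\pm$ is not identically zero.
The change of $x$ into $-x$ preserves our hypotheses. It replaces $U,V$ with
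$-U(t,-x)$, $-V(t,-x)$, and hence $d_+$ with $-d_-$. We may therefore assume
that $d_+\not\equiv0$ and take $\sigma=1$.

Fix $L\ge3\max\{L_0,L_1,\tau_0\}$. By Lemma \ref{lem-sign}, for each $k\in\Z$ there
is a crossing rectangle $X_k$ whose base lies in the middle third of
$[kL,(k+1)L]$. In the periodic case we take $L$ to be a multiple of $T$ and
$X_k=X_0+(kL,0)$, which is possible by Lemma \ref{lem-ap}. By Lemma
\ref{lem-stretch}, $\psi$ stretches $X_k$ to $X_{k'}$ whenever $k<k'$.

Suppose first that $\omega$ has infinitely many ones in both directions, at the
places $\dots<k_j<k_{j+1}<\dots$. Theorem \ref{th-PZ} gives points
$P_j=(t_j,w_j)\in X_{k_j}$ with $\psi(P_j)=P_{j+1}$. After translations by
multiples of $2\pi$, the corresponding arcs of Lemma \ref{lem-pass} join into a
solution with $|x'|\le B$, which passes through consecutive odd multiples of
$\pi$ at the times $t_j$. This solution lies in $J+2\pi\Z$ at all times whose
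distance from the $t_j$'s is at least $\tau_0$, and in particular at the times
$kL$. Adding a multiple of $2\pi$, we get $(a_1)$ for this $\omega$.

For an arbitrary $\omega$, we replace $\omega_k$ by $1$ for $|k|>N$ and let
$N\to\infty$. The initial data of the corresponding solutions lie in
$J\times[-B,B]$, and any limit point gives the solution required in $(a_1)$.

Now let the coefficients be $T$-periodic, and let $\omega\not\equiv0$ be
$n$-periodic with $r$ ones in each period. We use the cycle of rectangles
$X_{k_0},\dots,X_{k_{r-1}},X_{k_0}$. All the maps are equal to $\psi$, except
the last, which is $\psi$ followed by the translation by $(-nL,0)$. The map
$\psi$ commutes with this translation. Hence the second part of Theorem
\ref{th-PZ} yields an orbit of $\psi$ with $P_j\in X_{k_j}$ and
$P_{j+r}=P_j+(nL,0)$, which proves $(a_2)$.

Finally, for $\omega\equiv0$ the solution obtained above as a limit stays in $J$
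for all times. By $(B_4)$, the difference $z$ of two solutions contained in $J$
is bounded and satisfies $z''=q(t)z$ with $q\ge\mu^2$. Then $z^2$ is convex and
bounded, hence constant, and so $z\equiv0$. Thus the solution contained in $J$
is unique, and it is therefore $T$-periodic.
\end{proof}

\begin{corollary}\label{cor-entropy}
In the periodic case of Theorem \ref{th-main}, let $\Pi$ be the Poincar\'e map
of \eqref{eq-G} over $[0,L]$, acting on the cylinder $(\R/2\pi\Z)\times\R$. There
are a compact invariant set $\Lambda$ and a continuous surjection
$\Lambda\to\{0,1\}^{\Z}$ which semiconjugates $\Pi|_\Lambda$ to the shift. The
inverse image of every $n$-periodic sequence contains a fixed point of $\Pi^n$.
In particular, $h_{\rm top}(\Pi|_\Lambda)\ge\log2$.
\end{corollary}

\begin{proof}
For $j=0,1$, let $\mathcal K_j$ be the projection on the cylinder of the set of
initial data in $J\times[-B,B]$ whose solution satisfies
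$x(L)\in J+2\pi\sigma j$. These two sets are compact and disjoint. Take
$\Lambda:=\bigcap_{k\in\Z}\Pi^{-k}(\mathcal K_0\cup\mathcal K_1)$, and assign to
each point of $\Lambda$ its itinerary. This map is continuous. It is onto by
$(a_1)$, and $(a_2)$ provides the periodic points.
\end{proof}

In other words, $\Pi$ induces chaotic dynamics on two symbols in the sense of
\cite[Definition 5.3]{PZ}. We shall say that an equation is \emph{chaotic} if a
change of variables of the form $u=\pi+E(t)+x$, followed by a rescaling of the
time, reduces it to an equation which satisfies the conclusions of Theorem
\ref{th-main}. Here $E$ is almost periodic, and it is $T$-periodic when the
equation is $T$-periodic. In the latter case Corollary \ref{cor-entropy} holds
for the original equation as well, since the Poincar\'e maps are conjugate.

\begin{corollary}\label{cor-torque}
Let $a>0$ and let $e\not\equiv0$ be continuous. The equation
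$u''+a\sin u=e(t)$ is chaotic in each of the following cases:
\begin{itemize}
\item[$(b_1)$] $e$ is periodic or almost periodic, has mean value zero, and
$\|e\|_\infty<\kappa a$;
\item[$(b_2)$] $e=E''$, where $E$ is periodic or almost periodic and
$\|E\|_\infty\le1/6$;
\item[$(b_3)$] $e$ is $T$-periodic, has mean value zero, and
$T^2\|e\|_\infty\le16/3$.
\end{itemize}
\end{corollary}

\begin{proof}
In case $(b_1)$, put $u=\pi+x$ and use $\sqrt a\,t$ as the new time. We obtain
\eqref{eq-G} under $(H_1)$, with $h$ a rescaling of $e/a$. If this equation were
trivial, then $a_0e^{-i\theta}=\alpha+i\beta\equiv1$. So $\theta$ would be
constant and $h=\theta''\equiv0$, contrary to the assumption.

In case $(b_2)$, put $u=\pi+E+x$, so that $x''=a\sin(x+E)$. After the same
rescaling we have $h\equiv0$ and $\alpha+i\beta=e^{iE}$, and $(H_2)$ holds because
$|e^{iE}-1|\le|E|$. If the equation were trivial, then $E+\theta$ would be
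constant and $\theta''\equiv0$, whence $e\equiv0$.

In case $(b_3)$, let $E$ be a $T$-periodic function with $E''=e$. There are a
maximum point and a minimum point of $E$ at a distance $\lambda\le T/2$. Since
$E'$ vanishes at both,
$$
\max E-\min E\le\|e\|_\infty\int_0^\lambda\min\{t,\lambda-t\}\,dt
\le\frac{T^2\|e\|_\infty}{16}\le\frac13 .
$$
After adding a constant to $E$, we are in case $(b_2)$.
\end{proof}

\begin{example}\label{ex-fast}
Let $F\not\equiv0$ be any continuous $2\pi$-periodic function of mean zero with
$|F|\le1$, and let $\nu>0$. Then
$$
u''+\sin u=b\,F(\nu t)
$$
is chaotic whenever $0<|b|<\max\{\kappa,\ 4\nu^2/(3\pi^2)\}$. It does not matter
how many of the first harmonics of $F$ vanish. Likewise, let $F$ be a continuous
function on a torus with $|F|\le1$, and let $\nu$ be a frequency vector. If
$F(\nu t)$ has mean zero and does not vanish identically, the equation is
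chaotic for $0<|b|<\kappa$, whatever the size and the arithmetic of $\nu$.
\hfill$\lhd$
\end{example}

Our last application concerns a pendulum whose support moves in the plane, with
horizontal and vertical accelerations $f_1$ and $f_2$, normalized by the length
of the rod.

\begin{corollary}\label{cor-support}
Let $f_1,f_2$ be almost periodic, with $f_1^2+f_2^2\le(a/6)^2$. Unless both
functions are constant, the equation
$$
u''+\bigl(a+f_2(t)\bigr)\sin u+f_1(t)\cos u=0
$$
is chaotic.
\end{corollary}

\begin{proof}
With $u=\pi+x$ and the time rescaled, we obtain \eqref{eq-G} under $(H_2)$, with
$h\equiv0$, $\alpha=1+f_2/a$ and $\beta=f_1/a$. If this equation is trivial, then
$\alpha+i\beta=a_0e^{-i\theta}$ with $\theta$ affine. Since $\alpha>0$, the function
$\theta$ is constant, and so are $f_1$ and $f_2$.
\end{proof}

\begin{remark}\label{rem-final}
The bounds $(H_1)$ and $(H_2)$ are needed only to produce a barrier. By Remark
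\ref{rem-kappa}, a proof that \eqref{eq-pend} is chaotic for every nonzero
periodic $e$ of mean zero cannot rest on barriers that depend only on
$\|e\|_\infty$. That statement remains unproved. \hfill$\lhd$
\end{remark}

\end{document}
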